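# The Thurston norm via normal surfaces: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper and Tillmann proved that the unit ball of the Thurston norm is the linear image of an explicit polytope of transversely oriented normal coordinates. Their proof uses Gabai's theorem that the singular and embedded norms agree and, for simplicial triangulations, the Tollefson–Wang theory of taut normal surfaces. We give a short proof that uses neither and applies to every triangulation. The main observation is that admissible coordinates can be realised by an immersion without triple points, so ordinary cut and paste suffices.

## 1. The theorem and its earlier proof

Throughout, $M$ is a closed, connected, oriented, irreducible 3-manifold containing no embedded incompressible torus. It is triangulated by $t$ tetrahedra, with faces glued in pairs by affine maps. Self-identifications are allowed, provided that open simplices embed. Constructions in a tetrahedron are made before gluing.

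For a closed oriented surface $\Sigma$, let $\chi_-(\Sigma)$ be the sum of $-\chi$ over its non-sphere components. The Thurston norm $\|\alpha\|$ of $\alpha\in H_2(M;\mathbb Z)$ is the least value of $\chi_-$ on an **embedded** representative. It extends to a seminorm on $H_2(M;\mathbb R)$ [Th], with unit ball $\mathcal B$.

The *type* of a transversely oriented normal disc is the set $A$ of vertices of its tetrahedron lying on its positive side. There are 14 types in each tetrahedron: triangles have $|A|=1$ or $3$, and quads have $|A|=2$. Types of normal arcs in a face are defined in the same way.

A *solution* is a vector $x\in[0,\infty)^{14t}$ of weights on disc types satisfying the matching equations: each arc type in each face receives the same total weight from both sides. It is *admissible* if, in each tetrahedron, all quads of positive weight agree up to transverse orientation.

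The solutions with coordinate sum 1 form a compact rational polytope $\mathcal C$. Since its only defining inequalities are non-negativity of the coordinates, we have:

> **(V)** A solution whose support is contained in that of a vertex $v$ of $\mathcal C$ is a multiple of $v$.

There are two linear maps on solutions.

* The map $\chi^*$ assigns to an $m$-sided disc the number $1-\frac m2+\sum_e\frac1{\deg e}$, with one term for the edge $e$ at each corner.
* The map $h$ assigns to $x$ the class in $H_2(M;\mathbb R)$ of the cycle $\sum x_D D$. Here $D$ is the flat disc of the given type with corners at edge midpoints, oriented by its transverse orientation.

Let $\Sigma$ be a transversely oriented, immersed (unbranched) normal surface, with vector of disc counts $x(\Sigma)$. Counting cells, and sliding corners to midpoints, gives

$$\chi^*(x(\Sigma))=\chi(\Sigma),\qquad h(x(\Sigma))=[\Sigma].\tag{1}$$

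**Theorem.** *Let $B$ be the convex hull of*

$$\left\{\frac{v}{|\chi^*(v)|}\;:\;v\text{ is an admissible vertex of }\mathcal C\text{ with }\chi^*(v)<0\right\}.$$

*Then $h(B)=\mathcal B$. In particular, $\mathcal B$ has at most $2^{14t}$ vertices.*

If the displayed set is empty, read $B=\{0\}$. The proof shows that this can happen only when $H_2(M;\mathbb R)=0$.

### Previous work

For simplicial or 0-efficient triangulations, this is the main theorem of Cooper and Tillmann [CT]; see also the survey [K]. Theirs is the only earlier proof I know. It has three ingredients.

1. An admissible integral solution is realised by an immersed surface in "neat position". This surface can have triple points.
2. Gabai's theorem [G, Corollary 6.18] bounds the Thurston norm by the complexity of that singular surface. Gabai's proof uses sutured manifold hierarchies and taut foliations.
3. Summands of positive Euler characteristic are excluded. This uses 0-efficiency in one case. In the other it uses Tollefson and Wang's result on summands of least weight taut surfaces [TW, Lemma 3.2].

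The later version for cusped manifolds [CTW] also relies on Gabai's theorem.

### What is new

The main new step is Lemma 1: placing flat discs with their corners in the middle thirds of the edges produces **no triple points**. Gabai's theorem can then be replaced by an innermost disc argument (Lemma 2). That argument is classical in kind; compare the double cover step in Shapiro and Whitehead's proof of Dehn's lemma [SW].

The third ingredient is replaced by one pigeonhole argument, valid for all triangulations (Lemma 4). Its conclusion is familiar from [JO, TW], and the disc exchange comes from Jaco and Oertel [JO]. The count makes their reduced sums and their analysis of disc patches unnecessary.

No result of [CT], [G] or [TW] is assumed.

## 2. Classical tools

Besides the definition of the seminorm, we use the following textbook facts. See [He] for (P), and [Ha], [M, Chapters 3–4] and [JR] for normal surfaces. The *weight* $w(F)$ of a surface in general position is its number of intersections with the edges.

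**(P) Sphere and loop theorems.** We have $\pi_2(M)=0$. A simple closed curve on a two-sided incompressible surface that is null-homotopic in $M$ bounds a disc in the surface.

**(N1) Normalisation.** An embedded incompressible surface without sphere components is isotopic to a normal surface of no greater weight.

**(N2) Haken sum.** Ignore transverse orientations. Then embedded normal surfaces, up to normal isotopy, correspond bijectively to admissible non-negative integral solutions of the ordinary matching equations. Suppose the coordinates of $S$ and $Z$ have admissible sum. Put them in general position, with every curve of $S\cap Z$ crossing a face. Along each curve there are two ways to cut and reglue. The *regular exchange* turns each pair of crossing normal arcs into two normal arcs; the other exchange is *irregular*. Making every exchange regular gives the normal surface $S+Z$ with the summed coordinates.

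**(N3) Folds.** If some exchange is irregular, the resulting embedded surface is isotopic to one of weight less than $w(S+Z)$.

For completeness, here is a proof of (N3). Position $S$ and $Z$ with straight arcs and with corners in the open middle thirds of the edges. At an irregular crossing in a face $abc$, some barycentric coordinate, say that of $c$, is at most $1/3$. Call this coordinate height. Every arc reaching height at most $1/3$ descends to the edge $ab$. A regular exchange between two such arcs keeps both strands monotone, while an irregular one joins the two lower halves. A lowest irregular crossing therefore produces an arc with both ends on $ab$. Pushing the half-disc it cuts off across $ab$ lowers the weight.

## 3. Admissible vertices bound the norm

**Lemma 1.** *Every admissible integral solution $x$ equals $x(\Sigma)$ for a transversely oriented immersed normal surface $\Sigma$ that is self-transverse and has no triple points.*

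*Proof.* Fix numbers $\frac13<s_1<s_2<\dots<\frac12$. For an ordered pair $(a,b)$ of vertices of a tetrahedron, put

$$p_r(a,b)=(1-s_r)a+s_rb.$$

The points $p_r(a,b)$ and $p_r(b,a)$, for $r\ge1$, are all distinct and lie in the open middle third of the edge.

*Placing the discs.* In each tetrahedron $abcd$, list the discs prescribed by $x$ in order of non-decreasing $|A|$. (Neat position [CT] uses this order too, but puts the corners near the vertices.) Say that a disc *cuts* $(a,b)$ if $a\in A$ and $b\notin A$. The possible types are

$$\{a\},\quad\{a,c\},\quad\{a,d\},\quad\{a,c,d\},$$

and admissibility excludes one of the two quads. So the types of the discs cutting $(a,b)$ increase under inclusion along the list. Give the $r$th of these discs the corner $p_r(a,b)$. Do this for every ordered pair, and let each disc be the convex hull of its corners.

The quads are flat. Indeed, a quad of type $\{a,c\}$ has the same rank on $(a,b)$ as on $(a,d)$, and the same rank on $(c,b)$ as on $(c,d)$. Thus two opposite sides are parallel to $bd$.

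*Gluing.* In the face $abc$, let $n_a$ and $n_c$ be the numbers of arcs of types $\{a\}$ and $\{c\}$. A disc cutting $(a,b)$ meets this face in an arc of type $\{a\}$ or $\{a,c\}$, and those of the first kind come first. Hence:

* the $k$th arc of type $\{a\}$ joins $p_k(a,b)$ to $p_k(a,c)$;
* the $k$th arc of type $\{a,c\}$ joins $p_{n_a+k}(a,b)$ to $p_{n_c+k}(c,b)$.

The arcs therefore depend only on the arc counts. By the matching equations, the discs glue to a closed transversely oriented surface $\Sigma$.

Distinct discs in a tetrahedron have distinct corners. So $\Sigma$ is embedded near the edges, and in particular is unbranched. For the same reason, two discs that meet cross transversely, in a segment ending in the interiors of faces.

*Discs of nested types are disjoint.* Let $D$ precede $D'$, with types $A\subseteq A'$. Consider a corner of $D$, on a pair $(a,b)$ that $D$ cuts. If $b\in A'$, the whole edge is on the positive side of $D'$. Otherwise $D'$ also cuts $(a,b)$, farther from $a$. In both cases the corner is strictly on the positive side of $D'$. By convexity, so is all of $D$.

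*No triple points.* Suppose three discs, of types $A_1,A_2,A_3$, contain a point $p$. No two of these types are nested. By admissibility, each pair is therefore disjoint or has disjoint complements.

Let $\lambda(A)$ be the sum of the barycentric coordinates of $p$ at the vertices in $A$. Since all corners lie in open middle thirds, convexity gives

$$\lambda(A_i)>\tfrac13\quad\text{and}\quad\lambda(A_i^c)>\tfrac13\qquad(i=1,2,3).$$

Two of the three pairs satisfy the same alternative. After renumbering, and replacing all three sets by their complements if necessary, $A_1$ is disjoint from both $A_2$ and $A_3$. The complements of $A_2$ and $A_3$ then both contain $A_1$, so $A_2$ and $A_3$ must be disjoint too. This gives

$$1\ge\lambda(A_1)+\lambda(A_2)+\lambda(A_3)>1,$$

a contradiction. ∎

**Lemma 2.** *If a closed oriented surface $\Sigma$ is immersed in $M$ self-transversely and without triple points, then $\|[\Sigma]\|\le\chi_-(\Sigma)$.*

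*Proof.* A small disc transverse to a double curve meets the surface in a cross. Since $M$ is orientable, going round the curve rotates this cross. The rotation preserves the quadrant that is positive for both sheets, so it is trivial. Thus each double curve has two preimage circles in $\Sigma$. As there are no triple points, all these circles are simple and disjoint. We induct on their number.

Suppose none of them bounds a disc in $\Sigma$. Oriented cut and paste along all double curves gives a homologous embedded surface with the same Euler characteristic. Every piece that is reglued has $\chi\le0$, so no sphere is created or destroyed. Hence $\chi_-$ is unchanged, and the inequality follows.

Otherwise, one of the circles bounds an innermost disc $D\subset\Sigma$. This disc is embedded in $M$, and its interior misses the rest of the surface. Compress the other sheet through $\partial D$: remove a thin annulus from it and attach two parallel copies of $D$, one on each side of $D$. This removes a double curve and creates no intersections. Like any compression, it preserves the homology class and does not increase $\chi_-$. Apply the induction hypothesis. ∎

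**Corollary 3.** *If $v$ is an admissible vertex of $\mathcal C$ with $\chi^*(v)\le0$, then $\|h(v)\|\le-\chi^*(v)$.*

*Proof.* Apply Lemma 1 to an integral multiple $mv$, with $m>0$, to obtain $\Sigma$. By (V), the coordinate vector of each component of $\Sigma$ is a positive multiple of $v$. So each component has $\chi\le0$ by (1). Lemma 2 and (1) now give

$$m\|h(v)\|\le\chi_-(\Sigma)=-\chi(\Sigma)=-m\chi^*(v).\qquad∎$$

## 4. Least weight excludes spheres

Call an embedded oriented surface $F$ *taut* if every component has negative Euler characteristic and $-\chi(F)=\|[F]\|$.

Embedded spheres in $M$ are null-homologous. So are embedded tori, since they compress to spheres. Discarding such components shows that every non-zero integral class has a taut representative. In particular, every non-zero rational class has positive norm. A taut surface is incompressible, because a compression along an essential curve would lower $\chi_-$.

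Call a taut surface *minimal* if it has least weight among the taut surfaces in its homology class. By (N1), every non-zero integral class has a minimal representative that is normal.

**Lemma 4.** *Let $F$ be a minimal normal surface. If $v$ is a vertex of $\mathcal C$ whose support lies in that of $x(F)$, then $\chi^*(v)\le0$.*

*Proof.* **Step 1: the union $nF$ of $n\ge2$ parallel copies of $F$ is minimal.** We use Thurston's splitting argument [Th]. The surface $nF$ is taut by homogeneity of the norm. Let $H$ be any taut surface in the class $n[F]$.

Every loop has intersection number divisible by $n$ with $H$. So the regions of $M\setminus H$ can be labelled by $\mathbb Z/n$, with the label increasing by 1 at each positive crossing of $H$. Let $H_i$ be the union of the components of $H$ whose positive side has label $i$. Then $H_i$ and $H_{i+1}$ cobound the regions labelled $i$. Hence the $H_i$ are all homologous, and each represents $[F]$.

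The $n$ numbers $-\chi(H_i)$ are each at least $\|[F]\|$, and their sum is $n\|[F]\|$. So every $H_i$ is taut, and $w(H)=\sum w(H_i)\ge n\,w(F)$.

**Step 2: a sphere summand.** Suppose $\chi^*(v)>0$. Forget the transverse orientations in an integral multiple of $v$. By (N2) and the cell count defining $\chi^*$, we obtain an embedded normal surface of positive Euler characteristic. The boundary of its regular neighbourhood has a component $S$ that is a normal sphere.

Every unoriented disc type in $S$ occurs in $F$. So for large $n$, subtracting the coordinates of $S$ from those of $nF$ leaves the coordinates of an embedded normal surface $Z$. By (N2) and Step 1,

$$G=S+Z=nF$$

is minimal.

**Step 3: counting.** Let $S\cap Z$ have $k\ge0$ curves. They cut $S$ into $k+1$ planar pieces, which we regard as subsurfaces of $G$. Each curve is two-sided in the two-sided surface $S$, so its regular exchange leaves two disjoint circles on $G$. Call these its *seams*. Each seam has a piece of $S$ on one side and a piece of $Z$ on the other.

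A seam is homotopic to a curve on the sphere $S$, so by (P) it bounds a disc in $G$. This disc is unique because $G$ has no sphere component. Call the seam *good* if its disc lies on its $S$-side.

Every piece of $S$ has a good seam on its boundary. Otherwise that piece, capped off by the discs of its seams, would be a sphere component of $G$. So there are at least $k+1$ good seams, and they come from only $k$ curves. Hence both seams of some curve $\gamma$ are good.

**Step 4: exchanging.** Let $D'$ and $D''$ be the discs bounded by the two seams of $\gamma$. They are disjoint or nested, since $G$ has no sphere component. Change the exchange at $\gamma$ to the irregular one. This glues the $S$-side of each of the two seams to the $Z$-side of the other.

* If $D'$ and $D''$ are disjoint, it swaps them. Call the result $G^*$.
* If, say, $D''\subset D'$, it replaces $D'$ by $D''$ and closes the annulus between the seams into a separate component. Discard that component and call the rest $G^*$.

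In both cases $G^*$ is embedded. It arises from $G$ by replacing discs with discs having the same boundary, up to a small homotopy near $\gamma$. Since $\pi_2(M)=0$, it is the image of an embedding of $G$ homotopic to the inclusion. With the orientation carried over from $G$, it is therefore taut and homologous to $G$.

By (N3), $G^*$ is isotopic to a surface of weight less than $w(G)$. This contradicts the minimality of $G$. ∎

## 5. Proof of the theorem

By Corollary 3, $h$ maps each of the points defining $B$ into $\mathcal B$. By convexity, $h(B)\subseteq\mathcal B$.

For the reverse inclusion we may assume $H_2(M;\mathbb R)\ne0$. Let $\alpha$ be a non-zero integral class, and let $F$ be a minimal normal representative. Write

$$x(F)=\sum_i c_iv_i,$$

where $c_i>0$ and the $v_i$ are vertices of $\mathcal C$. Each $v_i$ has support contained in that of $x(F)$. It is therefore admissible, and $\chi^*(v_i)\le0$ by Lemma 4.

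If $\chi^*(v_i)=0$, then the rational class $h(v_i)$ has norm zero by Corollary 3, so it vanishes. Put $\mu_i=c_i|\chi^*(v_i)|$. By (1),

$$\alpha=\sum_{\mu_i>0}\mu_i\,h\!\left(\frac{v_i}{|\chi^*(v_i)|}\right),\qquad \sum_i\mu_i=-\chi(F)=\|\alpha\|.$$

Thus $\alpha/\|\alpha\|\in h(B)$. The same holds for $-\alpha$, so by convexity $h(B)$ contains every rational point of $\mathcal B$. These points are dense in $\mathcal B$, and $h(B)$ is compact. Hence $h(B)=\mathcal B$.

Finally, every vertex of $h(B)$ is the image of one of the points defining $B$. By (V), a vertex of $\mathcal C$ is determined by its support, and there are at most $2^{14t}$ supports. So $\mathcal B$ has at most $2^{14t}$ vertices. ∎
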